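\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\GEM}{\mathrm{GEM}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Gal}{Gal}
\begin{document}
\title{A short proof that generalised Euclid--Mullin sequences omit
infinitely many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Booker and Simon showed that the second Euclid--Mullin sequence generated
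by a cyclotomic polynomial $\Phi_m(cx)$ omits infinitely many primes
$\equiv1\pmod{m}$, assuming the Extended Riemann Hypothesis outside a
short list of moduli. We give a short unconditional proof that treats all
$m$ and $c$ alike, and also covers arbitrary polynomials when $m\le2$.
Character sums are replaced by a single determinant, which is non-zero
but divisible by too many primes.
\end{abstract}

\maketitle

\section{Introduction}
Mullin \cite{Mullin} turned Euclid's proof into a recursion: multiply the
primes found so far, add $1$, and adjoin a prime factor of the result.
Always taking the largest factor gives his second sequence,
$2,3,7,43,139,\ldots$. Cox and van der Poorten \cite{CvdP} exhibited primes
that never appear in it, and conjectured that there are infinitely many.
Booker \cite{Booker} proved this using Burgess' character sum estimate, and
Pollack and Trevi\~no \cite{PT} later found an elementary proof.

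Booker and Simon \cite{BS} carried the construction over to residue classes.
\begin{definition}
Let $m\in\N$ and $f\in\Z[x]$. The sequence $\GEM_2(f;1,m)=(p_n)_{n\ge1}$
is formed by letting $p_n$ be the largest prime $\equiv1\pmod{m}$ that
divides $f(p_1\cdots p_{n-1})$ but not $f(0)$. We call $f$ admissible for
$m$ if at every step this value is non-zero and such a prime exists.
\end{definition}
\noindent
An admissible $f$ is non-constant and has $f(0)\ne0$. The terms $p_n$ are
distinct, because $f(y)\equiv f(0)\pmod{y}$. All polynomials in the class
$\GEM(1,m)$ of \cite{BS} are admissible, among them $\Phi_m(cx)$ for $c$
in the set called $S(m)$ there.

The main result of \cite{BS} is that the sequence generated by $\Phi_m(cx)$
omits infinitely many primes $\equiv1\pmod{m}$. It is proved under the
Extended Riemann Hypothesis (ERH) in \cite[Theorem~1.6]{BS}, and
unconditionally in \cite[Theorem~1.7]{BS} for $m\le10$ and
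$m\in\{12,14,18\}$, with restrictions on $c$ when $m\le2$. The following
contains both statements.
\begin{theorem}\label{thm:main}
Let $m\in\N$ and $c\in\Z$, with $\Phi_m(cx)$ admissible for $m$. Then
$\GEM_2(\Phi_m(cx);1,m)$ omits infinitely many primes $\equiv1\pmod{m}$.
\end{theorem}

The proof uses only one property of cyclotomic polynomials, so it gives more.
\begin{theorem}\label{thm:general}
Let $f$ be admissible for $m$, and suppose that all but finitely many of the
primes modulo which $f$ has a root are $\equiv1\pmod{m}$. Then
$\GEM_2(f;1,m)$ omits infinitely many primes $\equiv1\pmod{m}$.
\end{theorem}
\noindent
For $m\le2$ the hypothesis on roots is automatic, so we also recover
\cite[Theorem~1.4]{BS}, without ERH and without exceptional polynomials.
We do not reprove \cite[Theorem~1.8]{BS}, which identifies a particular
omitted prime when $m$ is a power of $2$.

The arguments of \cite{BS} divide into cases, and draw on Burgess' estimate,
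a conditional form of the Chebotarev theorem, Siegel's theorem on integral
points and Pell's equation. We need none of these. Nor do we use the recent
preprints on zero-free half-planes and Riemann hypotheses for
$L$-functions, such as \cite{OpenAI,Liu1,Liu2}, which offer a much deeper
route to removing hypotheses from \cite{BS}.

Two ideas are taken from \cite{Booker,BS}. One is to examine a term $p$
that is preceded by all smaller terms. The other is that the product $y$
of the preceding terms is squarefree, which rules out perfect powers.
We then depart from those papers in two ways. First, we replace $f(y)$ by
its factor $1-y/\theta$, where $f(\theta)=0$. This involves at most one
prime ideal above $p$, so the degree of $f$ no longer matters. Second, we
use $k$th power residues for a fixed $k$ with many prime factors. For a
single prime exponent, general bounds for non-split primes such as
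\cite{Zaman} give a power of $p$ that grows with the exponent. For our $k$,
most primes $\ell$ satisfy $(\ell-1,k)>1$, and one determinant can
exploit all of them together.

That determinant is an interpolation determinant in the sense of Laurent
\cite{Laurent}. In one variable it is the Vandermonde product behind
Gallagher's larger sieve \cite{Gallagher}; see also the elementary bound for
non-split primes of Vaaler and Voloch \cite{VV}. Our use of Frobenius
congruences was prompted by the recent elementary Frobenius argument against
Landau--Siegel zeros (see \cite{Guo} and the references there), and we claim
no novelty for that general mechanism.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:zero} shows that a polynomial of small degree cannot
vanish on the sum of two grids of different $p$-adic sizes.
\item Section~\ref{sec:residue} builds the determinant and uses it to find
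a small prime modulo which a given number is not a $k$th power residue.
\item Section~\ref{sec:proof} deduces Theorems~\ref{thm:main} and
\ref{thm:general}.
\end{itemize}

\subsection{Notation and standard facts}
Write $\|\beta\|$ for the largest absolute value of a conjugate of an
algebraic number $\beta$, and $|\be|$ for the sum of the entries of an
exponent vector $\be$. A prime ideal has degree one if its norm is a
rational prime. Throughout, $K$ is a number field of degree $d$ and $S$ is a
finite set of rational primes. We quote three classical theorems, each for
fixed fields only.
\begin{itemize}
\item (Minkowski \cite[Ch.~I]{Neukirch}) There is a constant $C_K$ such that
every non-zero ideal $\mathfrak a\subset\OK$ contains some $\pi\ne0$ with
$\|\pi\|\le C_KN(\mathfrak a)^{1/d}$.
\item (Dirichlet \cite[Ch.~I]{Neukirch}) The group of $S$-units of $K$ is
finitely generated.
\item (Chebotarev; see \cite{LO}) If $E/F$ is an abelian extension of number
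fields and $\sigma\in\Gal(E/F)$, then the number of degree one primes of $F$
with norm at most $x$ and Frobenius $\sigma$ is asymptotic to
$x/([E:F]\log x)$.
\end{itemize}

\section{Zero estimates}\label{sec:zero}
The first lemma is a weak form of the Schwartz--Zippel lemma with
multiplicities \cite{DKSS}.
\begin{lemma}\label{lem:grid}
Let $P$ be a non-zero polynomial in $n$ variables over a field, and let $A$
be a finite non-empty subset of the field. Then at some point of $A^n$ the
order of vanishing of $P$ is at most $\deg P/|A|$.
\end{lemma}
\begin{proof}
Put $G(x)=\prod_{a\in A}(x-a)$. Repeated division by $G$ gives
\[
P=\sum_{|\be|\le\deg P/|A|}P_\be\,G(x_1)^{e_1}\cdots G(x_n)^{e_n},
\]
where each $P_\be$ has degree less than $|A|$ in every variable. Choose $\be$
with $P_\be\ne0$ and $|\be|$ minimal, and then $\mathbf a\in A^n$ with
$P_\be(\mathbf a)\ne0$. In the expansion of $P$ about $\mathbf a$, the
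coefficient of $\prod_i(x_i-a_i)^{e_i}$ is
$P_\be(\mathbf a)\prod_iG'(a_i)^{e_i}\ne0$.
\end{proof}

\begin{lemma}\label{lem:twogrids}
Let $L$ be a field with a non-archimedean valuation $v$ and valuation ring
$\mathcal O_v$. Let $A\subset\mathcal O_v$ be a finite non-empty set whose
elements have distinct residues. Let $\lambda=(\lambda_1,\ldots,\lambda_r)$
and $\lambda'=(\lambda'_1,\ldots,\lambda'_r)$ be tuples of linear forms in
$n$ variables over $\mathcal O_v$, each tuple being linearly independent
over the residue field. Let $\delta$ be an $r\times r$ diagonal matrix whose
diagonal entries have valuations in $[1,k]$. If a non-zero
$Q\in L[X_1,\ldots,X_r]$ vanishes at $\lambda(\bu)+\delta\lambda'(\bu')$
for all $\bu,\bu'\in A^n$, then $k\deg Q\ge|A|^2$.
\end{lemma}
\begin{proof}
Divide $Q$ by a coefficient of least valuation, and put $\mu=\deg Q/|A|$.
The reduction of $Q\circ\lambda$ is non-zero, since the $\lambda_i$ remain
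independent. By Lemma~\ref{lem:grid} there is $\bu\in A^n$ such that
$Q(\lambda(\bu)+X)$ has a unit coefficient in some degree at most $\mu$.

It follows that $Q(\lambda(\bu)+\delta X)$ has a coefficient of valuation at
most $k\mu$. Its coefficients in degree $j$ all have valuation at least $j$.
So if we divide it by a coefficient of least valuation, we get a polynomial
$Q_1$ whose reduction is non-zero and of degree at most $k\mu$. The
reduction of $Q_1\circ\lambda'$ is again non-zero, and it vanishes on the
image of $A^n$. Hence $k\mu\ge|A|$ by Lemma~\ref{lem:grid}.
\end{proof}

\section{An estimate for power non-residues}\label{sec:residue}
Let $k$ be a squarefree positive integer whose prime factors $g$ satisfy
\begin{equation}\label{eq:k}
g>10,\qquad g\text{ is unramified in }K,\qquad
\prod_{g\mid k}\left(1-\frac1{g-1}\right)<\frac1{10}.
\end{equation}
Write $\mathcal P(p)$ for the set of primes $\fl$ of $K$ whose norm is a
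rational prime $\ell<p$ with $\ell\notin S$.

\begin{theorem}\label{thm:residue}
Fix $K$, $S$, $k$ as above and $C>0$. Let $\pp$ be a prime of $K$ whose norm
is a sufficiently large rational prime $p$, and let $z\in\pp$ satisfy
$0<\|z\|\le Cp^{1/d}$. Then for some $\fl\in\mathcal P(p)$, the residue of
$z$ is not a $k$th power in $(\OK/\fl)^\times$.
\end{theorem}
\begin{proof}
Suppose that there is no such $\fl$. Implied constants will depend only on
$K$, $S$, $k$ and $C$. Let $\zeta$ be a primitive $k$th root of unity, let
$\rho^k=z$, and put $L=K(\zeta,\rho)$.

Fix a $\Z$-basis of $\OK$, and let $A$ be the set of elements of $\OK$ whose
coordinates lie in $[0,p^{0.6/d}]$. Then $|A|\ge p^{0.6}$. Differences of
elements of $A$ have norm $O(p^{0.6})$, so the elements of $A$ are distinct
modulo $\pp$.

\medskip
\emph{Step 1: linear forms.}
Put $h=\lfloor k/10\rfloor$. Call $a\in\Z/k\Z$ \emph{good} if $(a-1,k)>1$,
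and in that case set $h_a=k/(a-1,k)$, so that $h_a\le h$. Take variables
$\bu=(u_{s,i})$ with $0\le s<k$ and $0\le i<2h$. For good $a$ and
$0\le j<h_a$, define
\[
W_{a,i}=\sum_{s=0}^{k-1}\zeta^{as}u_{s,i},
\qquad
F_{a,j}=\sum_{\substack{0\le i<2h\\i\equiv j\ (\mathrm{mod}\ h_a)}}
\rho^iW_{a,i}.
\]
List the $F_{a,j}$ as $F_1,\ldots,F_r$, starting with
$F_1=F_{1,0}=\sum_{s,i}u_{s,i}\zeta^s\rho^i$. Note that $r$ depends only on
$k$. For $\bu\in A^{2hk}$ the values $F_t(\bu)$ lie in $\OL$, and
\begin{equation}\label{eq:size}
\|F_t(\bu)\|\ll p^{0.6/d}\|z\|^{2h/k}\ll p^{0.8/d}.
\end{equation}

Suppose that the norm $\ell$ of $\fl\in\mathcal P(p)$ lies in a good class
$a$. Since $z$ is a $k$th power in $(\OK/\fl)^\times$, we have
$\rho^{h_a(\ell-1)}=z^{(\ell-1)/(\ell-1,k)}\equiv1\pmod{\fl}$. Also
$u^\ell\equiv u\pmod{\fl}$ for $u\in\OK$. So for every $\bu\in A^{2hk}$,
\begin{equation}\label{eq:frob}
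F_1(\bu)^\ell\equiv\sum_{i=0}^{2h-1}\rho^{i\ell}W_{a,i}(\bu)
\equiv\sum_{j=0}^{h_a-1}\rho^{j(\ell-1)}F_{a,j}(\bu)\pmod{\fl\OL}.
\end{equation}

\medskip
\emph{Step 2: a non-zero determinant.}
Put $H=10r$. Let $\mathcal M$ be the set of monomials
$X^\be=X_1^{e_1}\cdots X_r^{e_r}$ with
\begin{equation}\label{eq:weight}
\lfloor e_1/H\rfloor+e_2+\cdots+e_r\le p,
\end{equation}
and let $M=|\mathcal M|$. These monomials have degree $O(p)$, so
$\log M\ll\log p$.

Let $v$ be the valuation of $L$ at a prime above $\pp$, scaled so that
$v(\rho)=1$. As $p\nmid k$, the matrix $(\zeta^{as})_{a,s\bmod k}$ is
invertible over the residue field, so the forms $W_{a,i}$ are independent
there. Given $(a,j)$, let $j'$ be the least integer $\ge h$ congruent to $j$
modulo $h_a$; then $j<j'<2h$. Separating the terms with $i<h$ from those with
$i\ge h$ gives
\[
\rho^{-j}F_{a,j}=\lambda_{a,j}+\rho^{j'-j}\lambda'_{a,j}.
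\]
Here $\lambda_{a,j}$ and $\lambda'_{a,j}$ have coefficients in $\OL$, involve
complementary halves of the variables, and reduce to $W_{a,j}$ and $W_{a,j'}$
respectively. By Lemma~\ref{lem:twogrids}, a non-zero polynomial over $L$
that vanishes at $(F_1(\bu),\ldots,F_r(\bu))$ for all $\bu\in A^{2hk}$ has
degree at least $p^{1.2}/k$.

For large $p$, the monomials of $\mathcal M$ are therefore linearly
independent as functions on these points. Hence there are
$\bu_1,\ldots,\bu_M\in A^{2hk}$ with
\[
\Delta=\det\bigl(F_1(\bu_t)^{e_1}\cdots F_r(\bu_t)^{e_r}\bigr)
_{X^\be\in\mathcal M,\ 1\le t\le M}\ne0.
\]

\medskip
\emph{Step 3: divisors of $\Delta$.}
Let $\mathcal L$ be the set of $\fl\in\mathcal P(p)$ whose norm $\ell$ is at
least $H$ and lies in a good class. Fix $\fl\in\mathcal L$, and write the
right side of \eqref{eq:frob} as $\Lambda(F_1(\bu),\ldots,F_r(\bu))$, where
$\Lambda$ is a linear form over $\OL$. Replace each $X^\be\in\mathcal M$ by
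\[
(X_1^\ell-\Lambda)^bX_1^{e_1-b\ell}X_2^{e_2}\cdots X_r^{e_r},
\qquad b=\lfloor e_1/\ell\rfloor.
\]
Exchanging a factor $X_1^\ell$ for a single variable lowers the degree, and
it preserves \eqref{eq:weight} because $\ell\ge H$. So the new polynomial is
$X^\be$ plus a combination of monomials of lower degree in $\mathcal M$, and
the replacement leaves $\Delta$ unchanged. By \eqref{eq:frob}, the new row
has entries in $\fl^b\OL$. Thus $\Delta\in\fd\OL$, where
\[
\fd=\prod_{\fl\in\mathcal L}\ \prod_{X^\be\in\mathcal M}
\fl^{\lfloor e_1/\ell\rfloor}.
\]
Taking norms from $L$ to $\Q$, and using $\Delta\ne0$, we obtain
\begin{equation}\label{eq:norm}
\log N(\fd)\le d\log\|\Delta\|.
\end{equation}

\medskip
\emph{Step 4: comparison of the two sides.}
Let $E$ be the mean of $e_1$ over $\mathcal M$. The $r$ summands in
\eqref{eq:weight}, together with the amount by which their sum falls short of
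$p$, run $H$ times through all ways of writing $p$ as an ordered sum of $r+1$
non-negative integers. By symmetry each has mean $p/(r+1)$. Hence
$E\ge Hp/(r+1)\ge p$, and the mean of $e_2+\cdots+e_r$ is at most $E/10$.
Expanding $\Delta$ and applying \eqref{eq:size} now gives
\[
d\log\|\Delta\|\le d\log M!+1.1\,ME\bigl(0.8\log p+O(1)\bigr)
\le ME\bigl(0.88\log p+O(1)\bigr).
\]

The prime factors of $k$ are unramified in $K$, so
$\Gal(K(\zeta)/K)=(\Z/k\Z)^\times$, and the Frobenius of $\fl$ is
$\ell\bmod k$. By \eqref{eq:k}, more than nine tenths of the classes in
$(\Z/k\Z)^\times$ are good. Chebotarev's theorem and partial summation give
$\sum_{\fl\in\mathcal L}(\log\ell)/\ell\ge0.9\log p$ for large $p$, and
$\sum_{\fl\in\mathcal L}\log\ell\ll p\le E$. Therefore
\[
\log N(\fd)\ge M\sum_{\fl\in\mathcal L}\left(\frac{E}{\ell}-1\right)\log\ell
\ge ME\bigl(0.9\log p-O(1)\bigr).
\]
For large $p$ these two estimates contradict \eqref{eq:norm}.
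\end{proof}

\section{Proof of main results}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that only finitely many primes $\equiv1\pmod{m}$ are omitted. Let
$\theta$ be a root of $f$ and put $K=\Q(\theta)$; note that $\theta\ne0$.
Write $\Z_S$ and $R$ for the rings obtained from $\Z$ and $\OK$ by inverting
the primes of $S$. We take $S$ so large that:
\begin{itemize}
\item every prime $\equiv1\pmod{m}$ outside $S$ is a term of the sequence;
\item every prime outside $S$ modulo which $f$ has a root is
$\equiv1\pmod{m}$;
\item $\theta\in R^\times$ and $R=\Z_S[\theta]$;
\item $S$ contains all primes that divide $f(0)$, ramify in $K$, or are at
most $\max(10,C_K^d)$.
\end{itemize}
The reciprocals of the primes $\equiv1\pmod{m}$ have a divergent sum, so we
can fix a product $k$ of distinct such primes, all outside $S$, that
satisfies \eqref{eq:k}. Fix also a finite set $\mathcal E\subset\OK$ of
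representatives for $R^\times$ modulo $k$th powers.

The least term of any tail of the sequence is smaller than all later terms.
So there are arbitrarily large terms $p=p_{n+1}$ such that every term less
than $p$ divides $y=p_1\cdots p_n$. Take one, and put
\[
\alpha=1-y/\theta\in R.
\]
This divides $f(y)\ne0$ in $R$, and it has the following three properties.

\medskip
(i) \emph{We have $\alpha\equiv1\pmod{\fl}$ for all $\fl\in\mathcal P(p)$.}
Indeed, $\theta$ reduces to a root of $f$ in $R/\fl R=\F_\ell$. So $\ell$ is
a term of the sequence, and $\ell\mid y$ because $\ell<p$.

\medskip
(ii) \emph{If $g$ is a prime factor of $k$, then $\alpha$ is not a $g$th
power in $K$.}
Let $\fg$ be a prime of $K$ above $g$. For large $p$ the term $g$ divides the
squarefree number $y$, and $g$ is unramified, so $\fg$ divides $\alpha-1$
exactly once. However, $\beta^g\equiv1\pmod{\fg}$ forces
$\beta\equiv1\pmod{\fg}$, and then $\beta^g\equiv1\pmod{\fg^2}$.

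\medskip
(iii) \emph{We can write $\alpha=\eta\pi^\nu$ with $\eta\in R^\times$ and
$\nu\ge0$, where either $\nu=0$ or $\pi$ lies in a prime $\pp$ of $\OK$ of
norm $p$ and $\|\pi\|\le C_Kp^{1/d}$.}
To see this, let $\qq$ be a prime of $R$ dividing $\alpha$, and let $q$ be
the rational prime below it. Then $q\mid f(y)$ and $q\notin S$. Hence $q$ is
a term of the sequence, and $q\le p$ by the definition of $p_{n+1}$. As
$q\nmid f(0)$ we have $q\nmid y$, which leaves only $q=p$. Since
$R=\Z_S[\theta]$ and $\theta\equiv y\pmod{\qq}$, it follows that
$\qq=(p,\theta-y)$ and $R/\qq=\F_p$. So at most one prime of $R$ divides
$\alpha$. If there is one, put $\pp=\qq\cap\OK$ and choose $\pi\in\pp$ by
Minkowski's theorem. The ideal $\pi\pp^{-1}$ has norm at most $C_K^d$, so
$\pi$ generates $\qq$ in $R$, as required.

\medskip
Suppose first that some prime $g\mid k$ divides $\nu$; this includes the case
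$\nu=0$. Then $\alpha=\epsilon\beta^g$ with $\epsilon\in\mathcal E$ and
$\beta\in R$. By (ii), $\epsilon$ is not a $g$th power in $K$. Taking norms
shows that it is not one in $K'=K(e^{2\pi i/g})$ either, since $[K':K]$ is
prime to $g$. Chebotarev's theorem for $K'(\sqrt[g]{\epsilon})/K'$ supplies a
degree one prime of $K'$, not above $S$, modulo which $\epsilon$ is not a
$g$th power. The same holds for the prime $\fl$ of $K$ below it, which has
the same residue field. There are only finitely many pairs $(g,\epsilon)$, so
$\fl\in\mathcal P(p)$ once $p$ is large. This contradicts (i).

Hence $(\nu,k)=1$. Choose $\nu'\in\N$ with $\nu\nu'\equiv1\pmod{k}$, and
write $\alpha^{\nu'}=\epsilon\pi\beta^k$ with $\epsilon\in\mathcal E$ and
$\beta\in R$. The number $z=\epsilon\pi$ lies in $\pp$ and satisfies
$0<\|z\|\ll p^{1/d}$. By (i), it is a $k$th power in $(\OK/\fl)^\times$ for
every $\fl\in\mathcal P(p)$. For large $p$ this contradicts
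Theorem~\ref{thm:residue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell\nmid m$ is prime, a root of $\Phi_m$ in $\F_\ell$ has multiplicative
order $m$, so $\ell\equiv1\pmod{m}$. Thus Theorem~\ref{thm:general} applies
to $f(x)=\Phi_m(cx)$.
\end{proof}

\end{document}
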